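\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\ms}[1]{{\mathsf #1}}
\newcommand\tint{{\textstyle\int}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title{Spectral curves and the classification\\ of bi-Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify compatible pairs of local Poisson structures of arbitrary order, with semisimple hydrodynamic limit and non-zero central invariants, whose spectral curve is associated with an irreducible root system of rank at least 5. In two components we find all spectral curves, and we show that exactly eight classes of pairs have an irreducible root system of rank 2. No exactness or homogeneity is assumed.
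\end{abstract}

\section{Introduction}

The Lenard-Magri scheme starts from a compatible pair of Poisson structures, and it is not known which pairs of differential operators are available for this purpose. The main sources are the Drinfeld-Sokolov reduction \cite{DS85}, the rational reductions of KP \cite{Kri95,LZZ15}, and the energy dependent Schr\"odinger operators \cite{AF89}. There are also isolated examples, such as the two-component pair of orders 3 and 5 of De Sole, Kac and Turhan \cite{DSKT}, and classifications for operators of low order or special shape \cite{DSKT2,LSV16,LOV26}. For the state of the two-component problem see \cite{MNW09}.

If formal series in a dispersion parameter are allowed, the pairs with semisimple hydrodynamic limit are understood. They are classified by a flat pencil of metrics and by central invariants \cite{LZ05,DLZ06}, and all values of these invariants occur \cite{CPS18}. The invariants involve arbitrary functions, and this theory does not say when the series can be replaced by differential operators.

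In the present paper we study pairs of differential operators with non-zero central invariants, with no bound on the order or on the number $\ell$ of components. Such a pair has a spectral curve, whose sheets form a root system. Suppose that this root system is irreducible. If its rank is at least 5, the pair belongs to one of the five rows of table \eqref{table}, and we construct a pair for each entry (Theorem \ref{main}). Ranks 2, 3 and 4 force $\ell\leq10$, and rank 1 gives the curves of \cite{AF89}. For $\ell=2$ and rank 2 there are exactly eight classes (Theorem \ref{two}). Three are of Drinfeld-Sokolov type, one contains the pair of \cite{DSKT}, and we have not found the other four in the literature. Pairs are classified up to formal Miura transformations, linear changes in the pencil, and a rescaling of the wave number (Definition \ref{similar}).

The main tool is a dimension count. The $\ell$ moving branch points of the spectral curve are independent functions of the fields, and the Riemann-Roch theorem turns this into a bound on the remaining singularities. The count is in the spirit of Katz's index of rigidity, and its local part is related to an inequality of Kamgarpour \cite{Kam15}. The spectral curve is the characteristic equation of \cite{DLZ08}, and the Lie algebra of Section \ref{sec3} is an isotropy algebra, like the vacuum preserving algebra of \cite{BW92}. The cases that we leave open are listed in Remark \ref{open}.

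Throughout the paper the base field is $\mb C$, and we work near a generic point of the space of fields.

\section{A Lemma on root systems}\label{sec2}

Let $\Delta\subset\mf h^*$ be a reduced root system of rank $r$, with Weyl group $W$. We identify $\mf h$ with $\mf h^*$ by an $\Aut\Delta$-invariant form $(\cdot\,,\cdot)$. A \emph{singularity} is a Puiseux series $\phi=\sum_s\phi_sz^s$ at $z=\infty$ with coefficients in $\mf h$, together with $w\in\Aut\Delta$, such that $w\phi_s=e^{2\pi is}\phi_s$ and each $\alpha(\phi)$, $\alpha\in\Delta$, has degree $\nu(\alpha)\geq0$ in $z$. It is \emph{twisted} if $w\notin W$, and it is a \emph{pole} if $\nu=\max\nu(\alpha)$ is positive.

The roots with $\nu(\alpha)\leq s$ form a parabolic subsystem $\Delta_s$. Let $\mf z_s$ be the orthogonal complement, in the span of $\Delta_s$, of the roots with $\nu(\alpha)<s$. Then $\mf h=\bigoplus_s\mf z_s$ is a $w$-invariant orthogonal decomposition. The \emph{exponents} of $\mf z_s$ are the numbers $t$ such that $e^{2\pi it}$ is an eigenvalue of $w$ on $\mf z_s$, counted with multiplicity. Let $X_s$ be the number of exponents of $\mf z_s$ in $[-s,s]$, and put
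\begin{equation}\label{kappa}
I=\sum_{\alpha\in\Delta}\nu(\alpha)\in\mb Z\,,\qquad \kappa=I+r-\sum_sX_s\,.
\end{equation}
Let $\tau\geq-1$ be the largest integer such that no $\mf z_s$ has an exponent in the open interval $(s,1+\tau-s)$. Thus $\tau\geq0$ means that, for every $s$, each eigenvalue of $w$ on $\mf z_s$ has an exponent in $[-s,s]$.

\begin{definition}
A pole is \emph{standard} if $\phi=xz^\nu+O(1)$ and one of the following holds.
\begin{enumerate}[(i)]
\item $\Delta=A_{n-1}$, $\nu=1/m$, $w$ is an $m$-cycle, and modulo $(1,\dots,1)$ the vector $x$ is supported on this cycle.
\item $\Delta=B_n,C_n$ or $D_n$, $\nu=1/2k$, and $x$ has $k$ non-zero coordinates, on which $w$ acts as a negative cycle. The other coordinates are fixed by $w$, except that in the untwisted case of type $D_n$ one of them changes sign.
\item $\Delta=E_n$, $x$ is regular, and $1/\nu$ is the Coxeter number.
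\end{enumerate}
\end{definition}

For a standard pole with $r\geq5$ one reads off that $\tau=0$ in type $A$ with $m\leq3$, and in types $B$, $C$ and twisted $D$ with $k\leq2$. In all other cases $\tau=-1$.

\begin{lemma}\label{local}
\begin{enumerate}[(a)]
\item We have $\kappa\geq0$. If $I=0$, then $\kappa$ is the codimension of $\mf h^w$. If $\Delta$ is irreducible with Coxeter number $h$, then $\kappa\geq(1-2/h)I$.
\item Let $\Delta$ be irreducible and $r\geq5$. An untwisted pole with $\kappa\leq2r-2$ is standard, and has $\kappa=2r-2$.
\item Let $\Delta$ be irreducible and $r\geq5$. A twisted singularity with $\tau\geq0$ and $\kappa\leq2r-2$ is a standard pole of type $D_r$ with $k\leq2$, and has $\kappa=2r-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X_s\leq(2s+1)\dim\mf z_s$, we have
$$
\kappa\geq\int_0^\infty\big(|\Delta\setminus\Delta_s|-2\corank\Delta_s\big)\,ds\,,
\qquad I=\int_0^\infty|\Delta\setminus\Delta_s|\,ds\,.
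$$
The first integrand is non-negative. If $\Delta$ is irreducible, the components of $\Delta_s$ have Coxeter number at most $h$, so $|\Delta\setminus\Delta_s|\geq h\corank\Delta_s$. This proves (a).

A singularity as in (c) is a pole, since otherwise $\tau\geq0$ gives $w=1$. We treat (b) and (c) together. Put $x=\phi_\nu$ and $d=\dim\mf z_\nu$. Let $\Delta'$ consist of the roots vanishing on $x$, and let $M=|\Delta\setminus\Delta'|$. The projection of $\phi$ to the span of $\Delta'$ is a singularity, with invariants $I',\kappa'$, and
\begin{equation}\label{b1}
\kappa=\nu M+(d-X_\nu)+\kappa'\geq\nu(M-2d)+\kappa'\,.
\end{equation}
Let $o$ be the number of eigenvalues of $w$ on $\mf h$ with no exponent in $[-\nu,\nu]$. Then
\begin{equation}\label{b2}
d-X_\nu\geq0\quad\text{and}\quad\kappa\geq I+o\qquad\text{if }\nu<\tfrac12\,.
\end{equation}
In particular, if $0<\nu\leq\frac12$, then $\kappa'\geq I'$, and $\kappa'=0$ only when $I'=0$ and $w$ is trivial on $\Delta'$. Denote by $m$ the denominator of $\nu$.

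\emph{Type $A_{n-1}$, $n\geq6$.} Here $\kappa\leq2n-4$. First let $\nu\geq\frac12$, and consider the partition of $n$ given by the multiplicities of the coordinates of $x$. The number $M-2d$ equals $2n-4$ for $(n-1,1)$, and $4n-10$ for $(n-2,2)$ and $(n-2,1,1)$. For all other partitions it exceeds $4n-8$, except for $(3,3)$, where it equals $4n-8$. In that case \eqref{b1} gives $\nu=\frac12$ and $\kappa'=0$, which is impossible since $w$ is non-trivial on $\Delta'$. In the first three cases $w^2=1$ on $\mf z_\nu$, so $\nu\in\{\frac12,1\}$, with $\nu=1$ only for $(n-1,1)$.

If $w\in W$, this leaves $\nu=1$, or $\nu=\frac12$ and $x$ proportional to a root. In both cases $\kappa=2n-4+\kappa'$. Hence $\kappa'=0$, and the pole is standard by (a).

For the twisted case, consider any twisted singularity of type $A_{j-1}$, $j\geq3$, with $\nu<\frac12$ and $\tau\geq0$. Then $-1$ is not an eigenvalue of $w$, so $-w$ is a $j$-cycle. This forces $\nu=\frac12-\frac1j$, so $x$ is regular and $I=\frac12(j-1)(j-2)$. For $j=n$ this exceeds $2n-4$. Hence in (c) we have $\nu\geq\frac12$, and then $\nu=\frac12$. Applying the same observation to the large component of $\Delta'$, we get from \eqref{b1}
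$$
\kappa\geq n-2+\tfrac12(n-2)(n-3)\qquad\text{or}\qquad\kappa\geq2n-5+\tfrac12(n-3)(n-4)\,.
$$
Both numbers exceed $2n-4$, so (c) does not occur.

Finally let $w\in W$ and $\nu<\frac12$. The non-zero coordinates of $x$ form $i$ orbits of the group of $m$-th roots of unity, where $m\geq3$, and $M/m\geq i(2n-im-i)\geq i(n-i)$. If $i\geq2$, the bound $\kappa\leq2n-4$ forces $i=2$, coinciding orbits, and $\kappa'=0$. This is impossible, since $w$ then permutes the components of $\Delta'$. So $i=1$ and $M/m=2n-m-1\geq n-1$. Hence $\nu=1/m$, $d-X_\nu=m-3$, and $\kappa=2n-4+\kappa'$. The pole is standard.

\emph{Types $B_n,C_n,D_n$, $n\geq5$.} Here $\kappa\leq2n-2$, and $w$ is a signed permutation. Put $\epsilon=-1$ for $D_n$ and $\epsilon=1$ otherwise. Let $x$ have $j$ non-zero coordinates, whose squares have multiplicities $\mu_1,\mu_2,\dots$. Then
$$
M=2j(2n-j)-\textstyle\sum_a\mu_a^2+\epsilon j\,.
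$$
If $j\geq2$, this gives $M-2d>4n-4$. So for $\nu\geq\frac12$ inequality \eqref{b1} forces $j=1$ and $\nu=\frac12$.

Let $\nu<\frac12$, and let $k\geq2$ be the denominator of $2\nu$. The non-zero squares form $i$ orbits of length $k$, so $j=ik$ and
\begin{equation}\label{b3}
\nu M\geq \frac M{2k}\geq i\Big(2n-j-\frac{i+1}2\Big)\,.
\end{equation}
If $i\geq3$, this is at least $3n-6>2n-2$. If $i=2$, it forces $n=j=2k$ and $\nu=1/2k$, and then $d-X_\nu\geq k-2\geq1$. In this case either the orbits are distinct and $\nu M\geq2n-2$, or they coincide, $\nu M\geq2n-3$ and $\kappa'>0$. Both contradict \eqref{b1}. So $i=1$. If $\nu\geq1/k$, then \eqref{b3} gives $\nu M\geq2n-2$. Equality requires $k=n$ and $\nu=1/n$, and then $o>0$, contradicting \eqref{b2}.

Thus in all cases $\nu=1/2k$ for some $k\geq1$, and $w$ acts on the $k$ non-zero coordinates of $x$ as a negative cycle. If one of the other $q=n-k$ coordinates of $\phi$ were unbounded, its degree would be less than $1/2k$. This requires $q>k$, so $q\geq3$, and \eqref{b3} applied to $\Delta'$ gives $\kappa'\geq q-1\geq2$. But \eqref{b1} reads
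$$
\kappa=2n-2-\tfrac12(1-\epsilon)+\kappa'\,,
$$
where for $D_n$ with $q=1$ we take $\kappa'$ to be $1$ or $0$ according as the last coordinate changes sign or not. So these coordinates are bounded. Their limit is regular for $\Delta'$ and fixed by $w$. Hence $w$ fixes them, except that in type $D_n$ it may change one sign, and it does so exactly when $w\in W$. This proves (b) and (c) for these types.

\emph{Types $E_6,E_7,E_8$.} The largest parabolic subsystems of given corank yield the following lower bounds for $M$:
$$
\begin{array}{c|ccccc}
 &d\geq1&d\geq2&d\geq4&d\geq6&d=8\\ \hline
E_6&32&48&66&72&\\
E_7&54&86&114&124&\\
E_8&114&168&216&234&240
\end{array}
$$
By \eqref{b1} we get $\nu<\frac12$. Since $\mf z_\nu$ is defined over $\mb Q$, we have $d\geq\varphi(m)\geq2$, where $\varphi$ is Euler's function.

Let $w\in W$. Then $m$ divides a degree of $W$, and $M\geq mr$ by \cite{Kam15}. So $\nu=1/m$, and \eqref{b2} gives $M/m+\varphi(m)-2\leq2r-2$. By the table, either $m=h$, or $(\Delta,m)$ is $(E_7,12)$ or $(E_6,6)$. If $m=h$, then $x$ is a regular eigenvector of a Coxeter element, by Kostant's theorem. So the pole is standard and $\kappa=2r-2$.

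For $(E_7,12)$ we have $I\geq10$, so $o\leq2$. Then $w$ fixes a 3-dimensional space, and so it lies in a parabolic subgroup of rank 4. None of these has a degree divisible by 12. For $(E_6,6)$ we have $\Delta'\neq D_4$, since the normalizer of $D_4$ acts on its orthogonal complement as $S_3$. As $6$ divides $M$, it follows that $M\geq60$ and $o=0$.

In the twisted case $\Delta=E_6$, we have $o=0$ because $\tau\geq0$, and $\nu\leq10/48$. So it remains to exclude $E_6$ with $o=0$ and $\nu<\frac14$. Here the only possible eigenvalues of $w$ are $1$ and $e^{\pm\pi i/3}$. Then $w-w^2$ is a non-zero orthogonal projector preserving the root lattice, so it is the identity. Hence $\phi_0=0$, all $\nu(\alpha)\geq\frac16$, and $\kappa\geq I\geq12$, a contradiction.
\end{proof}

\section{The roots of a Poisson structure}\label{sec3}

Let $U\subset\mb C^\ell$ be a ball with coordinates $u_1,\dots,u_\ell$, and let $\mc V=\mc O(U)[u_i^{(n)}\,|\,n\geq1]$, graded by $\deg u_i^{(n)}=n$ and $\deg\partial=1$. We use the formalism of \cite{BDSK09,DSKT}. A Poisson structure is a matrix differential operator $H$ over $\mc V$ for which $\{\tint f,\tint g\}=\tint\delta g\cdot H\delta f$ is a Lie bracket on $\mc V/\partial\mc V$.

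We assume that $H$ has no component of degree 0. Its component of degree 1 is the \emph{hydrodynamic limit} $H^{[1]}=g\partial+\sum_k\Gamma_ku_k'$. If $\det g\neq0$, then $g$ is a flat contravariant metric, and $H^{[1]}d\alpha=0$ means that $d\alpha$ is parallel \cite{DN83}. We then call the function $\alpha$ \emph{flat}. The \emph{symbol} $\sigma(u,p)=gp+O(p^2)$ is obtained from $H$ by setting $u'=u''=\dots=0$ and $\partial=p$. It satisfies $\sigma(-p)=-\sigma(p)^T$.

Given a homomorphism of differential algebras $\mc V\to\mc A$, define
$$
[\xi,\eta]_k=\sum_n(-\partial)^n\Big(\eta\cdot\frac{\partial H}{\partial u_k^{(n)}}\,\xi\Big)\,,\qquad\xi,\eta\in\mc A^\ell\,.
$$

\begin{lemma}\label{isotropy}
The kernel of $H$ in $\mc A^\ell$ is a Lie algebra for this bracket. Moreover, there are multilinear differential expressions $B$ and $S$ such that
\begin{equation}\label{BS}
\eta\cdot H\xi+\xi\cdot H\eta=\partial B(\xi,\eta)\,,\qquad
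\sum_{\rm cycl}H\zeta\cdot[\xi,\eta]=\partial S(\xi,\eta,\zeta)\,.
\end{equation}
\end{lemma}

\begin{proof}
Adjoin $\xi,\eta,\zeta$ to $\mc V$ as quasiconstant differential indeterminates. Then $[\xi,\eta]=\delta\{\tint\xi\cdot u,\tint\eta\cdot u\}$, and \eqref{BS} expresses skew-symmetry and the Jacobi identity for such functionals. Write $D_F$ for the Frechet derivative of $F$. Hamiltonian vector fields commute according to the Poisson bracket, which gives the first of the identities
$$
H[\xi,\eta]=D_{H\eta}(H\xi)-D_{H\xi}(H\eta)\,,\qquad
\sum_{\rm cycl}[[\xi,\eta],\zeta]=\sum_{\rm cycl}D^*_{[\xi,\eta]}(H\zeta)\,.
$$
The second is the variational derivative of the Jacobi identity. Both right-hand sides vanish when $\xi,\eta,\zeta$ are specialized to elements of the kernel.
\end{proof}

\begin{proposition}\label{roots}
Let $\det g\neq0$, and let $\alpha(u),\beta(u)$ be simple non-zero roots of the polynomial $\det\sigma(u,p)$.
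\begin{enumerate}[(a)]
\item The function $\alpha$ is flat.
\item If $g(d\alpha,d\alpha)\neq0$, then $2g(d\alpha,d\beta)/g(d\alpha,d\alpha)\in\mb Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\alpha$ is simple, there are vectors $a_0,b_0$ with $\sigma(\alpha)a_0=\sigma(-\alpha)b_0=0$ and $b_0\cdot\sigma_p(\alpha)a_0=1$. Differentiating the first equation gives
\begin{equation}\label{da}
b_0\cdot\frac{\partial\sigma}{\partial u_k}(\alpha)\,a_0=-\frac{\partial\alpha}{\partial u_k}\,.
\end{equation}

(a) Let $\hat{\mc V}$ be the completion of $\mc V$ with respect to the grading. There are $\theta=\alpha+\theta_1+\dots$ and $a=a_0+a_1+\dots$ over $\hat{\mc V}$ with $H(\partial+\theta)a=0$. Indeed, in degree $n$ this equation prescribes $\sigma(\alpha)a_n+\theta_n\sigma_p(\alpha)a_0$, which can take any value. Similarly we find $\tilde\theta=-\alpha+\dots$ and $b=b_0+\dots$. Adjoin $y,\tilde y$ with $y'=\theta y$ and $\tilde y'=\tilde\theta\tilde y$. Then $\xi=ay$ and $\eta=b\tilde y$ lie in the kernel of $H$. Up to terms of positive degree,
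$$
B(\xi,\eta)=(1+\dots)\,y\tilde y\,,\qquad[\xi,\eta]=(-d\alpha+\dots)\,y\tilde y\,,
$$
by \eqref{BS} and \eqref{da}. Since $\partial B(\xi,\eta)=0$, the sum $\theta+\tilde\theta$ vanishes in degrees 0 and 1. Hence the component of degree 1 of $H[\xi,\eta]=0$ is $H^{[1]}d\alpha=0$.

(b) Fix a point $u\in U$. Let $\mc A$ be the algebra of entire functions of $x$, and let $\mc V\to\mc A$ be evaluation at the constant field $u$. The kernel of $H$ is a finite-dimensional Lie algebra. It contains the constant vectors $\zeta$ and the elements $\xi_\alpha=a_0e^{\alpha x}$, $\xi_{-\alpha}=b_0e^{-\alpha x}$. By \eqref{da}, $[\xi_\alpha,\xi_{-\alpha}]=-d\alpha$. As $\alpha$ is simple, $[\zeta,\xi_\alpha]=\chi\xi_\alpha$ for some number $\chi$.

Apply the second identity \eqref{BS} to $\xi_\alpha$, $b_0e^{-(\alpha+t)x}$ and $\zeta e^{tx}$. Then $S$ does not depend on $x$, so the cyclic sum is zero. Its derivative at $t=0$ is $-g(\zeta,d\alpha)-\chi$. Thus $[\zeta,\xi_\alpha]=-g(\zeta,d\alpha)\xi_\alpha$, and the same holds for $-\alpha$ and $\beta$. Therefore $\xi_{\pm\alpha}$ and $d\alpha$ span a subalgebra $\mf{sl}_2$, and the number in (b) is the weight of $\xi_\beta$.
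\end{proof}

\section{The spectral curve of a bi-Poisson structure $(H_0,H_1)$}\label{sec4}

Let $H_0,H_1$ be compatible Poisson structures without components of degree 0. Denote by $g_\lambda$ and $\sigma_\lambda$ the metric and the symbol of $H_1-\lambda H_0$. The pair is \emph{semisimple} if the roots of $\det g_\lambda$ are local coordinates. Taking them as $u_1,\dots,u_\ell$, one has $g_\lambda={\rm diag}\big(f_i(u)(u_i-\lambda)\big)$, see \cite{DLZ08}. The \emph{spectral curve} is
$$
F(u,\lambda,p):=p^{-\ell}\det\sigma_\lambda(u,p)=0\,.
$$
The polynomial $F$ is even in $p$ and has degree $\ell$ in $\lambda$. Near the point $(\lambda,p)=(u_i,0)$ the curve is smooth, and is given by
\begin{equation}\label{central}
\lambda=u_i+3f_ic_i\,p^2+O(p^4)\,.
\end{equation}
The coefficients $c_i$ are the \emph{central invariants} \cite{DLZ06,DLZ08}. We call the pair \emph{admissible} if it is semisimple and no $c_i$ vanishes identically.

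For an admissible pair, \eqref{central} defines two simple roots $p=\pm\alpha_i(u,\lambda)$ of $F$. Let $\Delta$ be the finite set of branches obtained from all the $\alpha_i$ by analytic continuation in $\lambda$. We call them the \emph{roots} of the pair. Since $F(u,\lambda,0)$ has degree exactly $\ell$, the only zeros of the roots on $\mb P^1$ are those of $\pm\alpha_i$ at $\lambda=u_i$. We shrink $U$ so that the branch points and poles of the roots lie on disjoint holomorphic graphs $\lambda=e(u)$, along which the Puiseux expansions have constant type.

\begin{proposition}\label{system}
\begin{enumerate}[(a)]
\item The roots are flat for $g_\lambda$, and they form a reduced root system with respect to the form $g_\lambda(d\alpha,d\beta)$. Their differentials span a space whose dimension is the rank $r$ of $\Delta$.
\item The roots are finite at $\lambda=u_i$, and the monodromy there is the reflection in $\alpha_i$. Moreover $g_\lambda(d\alpha_i,d\alpha_i)=-1/(12c_i)$ at $\lambda=u_i$.
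\item The positions of all other branch points and poles do not depend on $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{roots}(a) the roots are flat, so $g_\lambda(d\alpha,d\beta)$ depends only on $\lambda$. The formula in (b) follows from \eqref{central}. Hence all roots have non-zero length, and by Proposition \ref{roots}(b) the Cartan numbers are integers. In particular they do not depend on $\lambda$.

For fixed $\lambda$, the equations $\nabla\zeta=0$ for a parallel form are regular away from the hyperplanes $u_i=\lambda$. On such a hyperplane only the equation for $\partial\zeta_i/\partial u_i$ is singular. It has a simple pole, and the coefficient of $\zeta_i$ in it has residue $-\frac12$. So the residue matrix has rank one and trace $-\frac12$. Therefore the parallel forms holomorphic at $u_i=\lambda$ make up a hyperplane, complementary to the odd form $d\alpha_i$. The monodromy is an isometry, so this hyperplane is orthogonal to $d\alpha_i$. Thus each root is a multiple of $\alpha_i$ plus a holomorphic function orthogonal to it, which proves (b).

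Every root is a continuation of some $\alpha_i$, so by (b) its reflection preserves $\Delta$. Hence $\Delta$ is a root system in its linear span. The form is then non-degenerate on this span, which gives the claim about differentials. The system is reduced, since only $\pm\alpha_i$ vanish at $\lambda=u_i$.

Finally, let $e(u)$ be non-constant and different from all $u_i$. The equations $\nabla\zeta=0$ are regular near the graph of $e$ and holomorphic in $\lambda$. We can continue each root across the graph by moving $u$ at fixed $\lambda$. So the graph carries no singularity, proving (c).
\end{proof}

We may therefore write the roots as $\alpha(\phi)$, where $\phi(u,\lambda)$ is a multivalued function with values in $\mf h$ and monodromy in $\Aut\Delta$. At each fixed point $e\in\mb P^1$ it has a singularity in the sense of Section \ref{sec2}, with $z=\lambda$ or $z=(\lambda-e)^{-1}$. We denote the invariants of this singularity by $w_e,I_e,\kappa_e,\tau_e$. They are trivial for almost all $e$.

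If $\Delta$ is irreducible, then
\begin{equation}\label{level}
g_\lambda(d\alpha,d\beta)=N(\lambda)\,(\alpha,\beta)
\end{equation}
for a non-zero rational function $N$, which we call the \emph{level}. By Proposition \ref{system}(b), it determines the central invariants: $c_i^{-1}=-12N(u_i)(\alpha_i,\alpha_i)$.

\begin{proposition}\label{global}
Let $\Delta$ be irreducible.
\begin{enumerate}[(a)]
\item We have $\sum_eI_e=\ell$ and $\sum_e\kappa_e\leq2r-2$.
\item The order of the pole of $N$ is at most $\tau_e$ at a finite point $e$, and at most $\tau_\infty+1$ at $\infty$. In particular $\sum_e\tau_e\geq-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rational function $\prod_\alpha\alpha(\phi)$ has simple zeros at the $u_i$ and poles of order $I_e$. This gives the first equality.

Fix $u$, and define a vector bundle $\mc E$ of rank $r$ on $\mb P^1$ as follows. Its local sections are the multivalued $\mf h$-valued functions $\chi$ with the same monodromy as $\phi$, such that $\chi=O((\lambda-u_i)^{-1/2})$ at $u_i$, and $\alpha(\chi)=O(\alpha(\phi))$ for all $\alpha$ at the other points. By Proposition \ref{system}, $\phi$ and $\phi_{,i}=\partial\phi/\partial u_i$ are global sections. They are linearly independent, since only $\phi_{,i}$ is unbounded at $u_i$, and they span the generic fibre. So all line bundle summands of $\mc E$ have non-negative degree, and
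$$
\ell+1\leq\dim H^0(\mc E)=r+\deg\mc E\,.
$$

The form $(\cdot\,,\cdot)$ realizes $\mc E^*$ in the same space of multivalued functions. At $u_i$ it consists of the bounded functions, and has colength 1 in $\mc E$. At a fixed point, the $\mf z_s$-component of a section of $\mc E$ involves the powers $z^t$ with $t\leq s$. For $\mc E^*$ the condition is $t<1-s$. So the relative length at $e$ is $\sum_sX_s-r=I_e-\kappa_e$. Hence $2\deg\mc E=2\ell-\sum_e\kappa_e$, and (a) follows.

The same description shows that $\tau_e$ is the largest integer with $z^{\tau_e}\mc E^*\subset\mc E$ at $e$. Equation \eqref{level} says that
$$
N(\lambda)\chi=\sum_if_i\,(u_i-\lambda)\,(\phi_{,i},\chi)\,\phi_{,i}\,,\qquad\chi\in\mf h\,.
$$
Taking for $\chi$ a local section of $\mc E^*$, we obtain (b).
\end{proof}

\section{The list of bi-Poisson structures}\label{sec5}

\begin{definition}\label{similar}
Two admissible pairs are \emph{similar} if, after an invertible linear change of $H_0,H_1$ with constant coefficients, they have the same central invariants, and their roots, as functions of $u_1,\dots,u_\ell,\lambda$, differ by a common factor $\rho(u)$.
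\end{definition}

By \eqref{central}, the roots and the central invariants determine the metrics. So if $\rho=1$, the two pairs are related by a formal Miura transformation \cite{DLZ06}. The factor $\rho$ rescales the wave number $p$, as a reciprocal transformation of the independent variable does (cf.\ \cite{LZ11}).

In the following table $A$ and $B$ are monic polynomials of the indicated degrees, and their coefficients are the fields. In the first row they are taken modulo shifts of $t$. The coordinates of $\phi$ are the solutions $t$ of the equation, one from each pair $\pm t$ in rows 2--4. In the last row $P_1,\dots,P_n$ are the basic invariants of $W$, ordered by degree.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|l}
\Delta&\text{equation}&\deg A,\ \deg B&\ell&\text{level}\\ \hline
A_{n-1}&A(t)=\lambda B(t)&n,\ n-m&2n-m-1&1;\ \lambda\text{ if }m\leq3\\
B_n,C_n&A(t^2)=\lambda B(t^2)&n,\ n-k&2n-k&1;\ \lambda\text{ if }k\leq2\\
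D_n&A(t^2)=\lambda t^2B(t^2)&n,\ n-k-1&2n-k-1&1\\
D_n&t^2A(t^2)=\lambda B(t^2)&n-1,\ n-k&2n-k-1&\lambda\\
E_n&P_j(\phi)=a_j-\delta_{jn}\lambda&&n&1
\end{array}
\end{equation}
Here $1\leq m\leq n$ in row 1, $1\leq k\leq n$ in row 2, $1\leq k\leq n-1$ in row 3, and $k=1,2$ in row 4.

\begin{theorem}\label{main}
Let $(H_0,H_1)$ be an admissible pair in $\ell$ components, with irreducible root system of rank $r$.
\begin{enumerate}[(a)]
\item If $r\geq5$, the pair is similar to one whose roots and level appear in \eqref{table}. Conversely, every entry of \eqref{table} with $r\geq5$ is realized by an admissible pair of differential operators.
\item If $2\leq r\leq4$, then $\ell\leq10$.
\item If $r=1$, then up to a factor $\rho(u)$ the roots are given by $q(\lambda)p^2=\prod_i(\lambda-u_i)$. Here $q\neq0$ is a polynomial of degree at most $\ell$ with constant coefficients, and $qN$ is a polynomial of degree at most $\ell+1$. Every such $q$ occurs.
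\end{enumerate}
\end{theorem}

\begin{theorem}\label{two}
Let $\ell=2$.
\begin{enumerate}[(a)]
\item There are exactly eight similarity classes of admissible pairs with irreducible root system of rank 2. With $(a,b_0,b_1)$ taken modulo rescaling of $\phi$, they are
\begin{align}
&A_2,B_2,G_2:&&P_1(\phi)=a,\quad P_2(\phi)=b_0+b_1\lambda,&&N=1\text{ or }\lambda;\label{untw}\\
&A_2:&&P_1(\phi)=a,\quad P_2(\phi)=(b_0+b_1\lambda)/\sqrt\lambda,&&N=\lambda\text{ or }\lambda-1.\label{tw}
\end{align}
\item For any other admissible pair, $\Delta$ is $A_1$, as in Theorem \ref{main}(c), or $A_1\times A_1$. In the latter case, after a linear change in the pencil, the roots are given either by $q_i(\lambda)p^2=\rho_i(u)(\lambda-u_i)$, $i=1,2$, with $\deg q_i\leq1$, or by $q(z)p^2=\rho(u)(z-z_1)(z-z_2)$, with $\lambda=z^2$ and $\deg q\leq2$. The polynomials $q_i,q$ have constant coefficients, and all non-zero choices occur.
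\end{enumerate}
\end{theorem}

\begin{remark}\label{dskt}
For the pair of orders 3 and 5 in \cite{DSKT}, with fields $u,v$, one finds
$$
v^4F=\lambda(p^2+2u)^2(p^2+8u)-(1-\lambda v^3)^2\,.
$$
The roots are the differences of the solutions of $t^3+2ut+(1-\lambda v^3)/\sqrt{-27\lambda}=0$. The Virasoro entry of $H_1-\lambda H_0$ is proportional to $\lambda$, hence so is $N$. This is the class \eqref{tw} with $N=\lambda$.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{two}: necessity}\label{sec6}

A linear change of $H_0,H_1$ acts on $\lambda$ by a M\"obius transformation, and it can multiply $N$ by any non-zero constant. We use this freely.

\begin{proof}[Theorem \ref{main}]
By Lemma \ref{local}(a) and Proposition \ref{global}(a), $(1-2/h)\ell\leq2r-2$. For $2\leq r\leq4$ this gives $\ell\leq10$, proving (b).

If $r=1$, then $\alpha^2$ is a rational function with simple zeros at the $u_i$, no other zeros, and fixed poles. This gives the curve in (c). Here $\tau_e=2\nu_e$ is the order of the pole of $\alpha^2$ at $e$, so the claim on $N$ is Proposition \ref{global}(b).

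Let $r\geq5$. By Lemma \ref{local}(a), every pole and every twisted point has $\kappa_e>0$. At any other fixed point $w_e=1$, since $w_e\in W$ fixes a regular vector. There is at least one pole, because $\sum I_e=\ell$.

Suppose that some pole is untwisted, and move it to $\infty$. By Lemma \ref{local}(b) and Proposition \ref{global}(a), it is standard and there is no other fixed singularity. So the $W$-invariants of $\phi$ are polynomials in $\lambda$. In type $E$ we get $\deg P_j(\phi)\leq(\deg P_j)/h$, which is row 5 after rescaling $\phi$. In type $A$, exactly $m$ coordinates $t_a$ of $\phi$ grow like $\lambda^{1/m}$ and the others are bounded. (For $m=1$ we first add a common multiple of $\lambda$ to all of them.) Hence $\prod_a(t-t_a)=A(t)-\lambda B(t)$ with $\deg B=n-m$, and rescaling $\phi$ makes $B$ monic. In types $B$, $C$, $D$ the same argument applies to $\prod_a(t^2-t_a^2)$. In type $D$ the coordinate that changes sign tends to zero, which gives the factor $t^2$ in row 3. By Proposition \ref{global}(b), $N$ is a polynomial of degree at most $\tau_\infty+1$. If it is not constant, we move its zero to $\lambda=0$. This gives the levels in the table.

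Suppose now that all poles are twisted. The product of all local monodromies is $1$, so there are at least two twisted points. Since $\sum\tau_e\geq-1$, one of them has $\tau_e\geq0$, and we move it to $\infty$. By Lemma \ref{local}(c), it is a standard pole of type $D_n$ with $k\leq2$ and $\kappa=2r-3$. The remaining $\kappa_e$ sum to at most 1. Any pole of type $D_n$ has $I\geq n-1$, by \eqref{b3} if $\nu<\frac12$ and by the formula for $M$ otherwise, so it has $\kappa>1$. Hence there is exactly one more singular point, it is twisted, and it is not a pole. Move it to $0$. As before, $\prod_a(t^2-t_a^2)$ is linear in $\lambda$, and one $t_a$ vanishes at $\lambda=0$. This is row 4. Since $\tau_0=-1$ and $\tau_\infty=0$, the level is $\lambda$.

In each row the number of coefficients equals $\sum I_e=\ell$. They determine the independent functions $u_i$, so they are local coordinates.
\end{proof}

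\begin{proof}[Theorem \ref{two}]
Let $\Delta$ be irreducible of rank 2. By \eqref{level}, $\det(\phi_{,1},\phi_{,2})^2=N^2/\det g_\lambda$. So this determinant is single-valued near each fixed point, and every $w_e$ is a rotation. A pole with $w_e=1$ would have $I_e\geq4$. If $w_e\neq1$, then $\phi$ has no constant term at $e$, and $I_e$ is at least $|\Delta|$ divided by the order of $w_e$.

As $\sum I_e=2$, there are two possibilities. Either there is one singular point, with $w_e\in W$ of order $h$ and $\nu=1/h$. Or $\Delta=A_2$ and there are two, with $w_e$ of order 6 and $\nu=1/6$. Move them to $\infty$, or to $0$ and $\infty$. The growth of $P_1(\phi)$ and $P_2(\phi)$ then gives \eqref{untw} and \eqref{tw}. All $\tau_e$ vanish, so $N$ is a polynomial of degree at most 1. Its zero on $\mb P^1$ either is or is not a pole of $\phi$, and the remaining M\"obius transformations bring it to the stated position. The eight cases are distinguished by $\Delta$, the number of poles, and this alternative.

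Let $\Delta=A_1\times A_1$. If the squares of the roots are rational in $\lambda$, each has one zero and one fixed pole. Otherwise they are the two branches of a function on a fixed double cover of $\mb P^1$. This function has fixed poles and two zeros that move independently. By Abel's theorem the cover is rational, which gives (b).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{two}: existence}\label{sec7}

We use the following properties of the second Drinfeld-Sokolov Poisson structure $H^{\mf g}$ of a simple Lie algebra $\mf g$, or of $\mf{gl}_n$ \cite{DS85,DLZ08}.
\begin{enumerate}[(W1)]
\item The Miura map expresses its $r$ generators as differential polynomials in an $\mf h$-valued field $v$ with Poisson structure $\partial$. On constant fields they are basic invariants of $W$, and $\det\sigma={\rm const}\cdot p^r\prod_\alpha(p-\alpha(v))$, see \cite{LPR18}.
\item The suitably normalized generator $a$ of weight 2 generates reparametrizations of $x$. The flow of $\tint fa$ is $v\mapsto(fv)'+\varrho f''$, with $\varrho\in\mf h$ constant. The other generators may be chosen to transform as densities.
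\item Shifting the generator of highest weight by $\lambda$ gives a pencil linear in $\lambda$.
\item For classical $\mf g$, the generators may be taken to be coefficients of a monic scalar operator $\ms L$. It has order $n$ for $\mf{gl}_n$ and $\mf{sl}_n$. It is self-adjoint of order $2n$ for $\mf{sp}_{2n}$, and skew-adjoint of order $2n+1$ for $\mf{so}_{2n+1}$. For $\mf{so}_{2n}$ it is skew-adjoint of order $2n-1$ with an extra term $\gamma\partial^{-1}\gamma$, and we use $\gamma^2$ as a coordinate. The bracket of the functionals $\tint\res X\ms L$ and $\tint\res Y\ms L$ is
$$
Q_{\ms L}=\tint\res Y\big((\ms LX)_+\ms L-\ms L(X\ms L)_+\big)\,,
$$
with $X,Y$ skew-adjoint for $\mf{sp}$ and self-adjoint for $\mf{so}$. For $\mf{sl}_n$ one adds a Dirac term, which is also quadratic in $\ms L$. That formula remains valid when the subleading coefficient of $\ms L$ is any constant.
\end{enumerate}

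It suffices to construct linear pencils in $\ell$ fields, without terms of degree 0, with $\det g_\lambda\neq0$ and the prescribed level, for which the prescribed $\alpha(\phi)$ are roots of $F$. Indeed, in each family $\prod_\alpha\alpha(\phi)$ has $\ell$ simple zeros in $\lambda$, which are independent functions. This is immediate for \eqref{untw} and \eqref{tw}, and well known for row 5. In rows 1--4 the zeros are the non-constant critical values of the rational function $\lambda(t)$. If a variation leaves them stationary, then $\delta\lambda(t)/\lambda'(t)$ has no poles on $\mb P^1$, so the variation is a shift of $t$. Since $\deg\det g_\lambda\leq\ell$, these zeros are all the roots of $\det g_\lambda$. So the pencil is semisimple, and $c_i\neq0$ by \eqref{central}.

\medskip
\noindent\emph{Level $N=1$.} Row 5 and \eqref{untw} are given by (W3). For rows 1--3, let $\ms A$ be an operator as in (W4) for $\mf g$, and $\ms B$ one for $\mf g_0$, where $(\mf g,\mf g_0)$ is
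$$
(\mf{gl}_n,\mf{gl}_{n-m}),\quad(\mf{so}_{2n+1},\mf{so}_{2n-2k+1}),\quad(\mf{sp}_{2n},\mf{sp}_{2n-2k})\quad\text{or}\quad(\mf{so}_{2n},\mf{so}_{2n-2k-1})\,.
$$
Give $(\ms A-\lambda\ms B,\ms B)$ the Poisson structure $H^{\mf g}\oplus(-H^{\mf g_0})$. In the coordinates $(\ms A,\ms B)$ its blocks are
$$
Q_{\ms A-\lambda\ms B}-\lambda^2Q_{\ms B}\,,\qquad-\lambda Q_{\ms B}\,,\qquad-Q_{\ms B}\,,
$$
and they are linear in $\lambda$. By (W1) this settles rows 2 and 3.

In row 1, let $J$ be the difference of the subleading coefficients of $\ms A$ and $\ms B$. The flow of $\tint fJ$ is $([f,\ms A],[f,\ms B])$. It has the form $C(\partial)f'$ with $C$ independent of $\lambda$, and it sends $J$ to $-mf'$. So the Dirac reduction \cite{DSKV14} to $J=0$ adds a constant multiple of $C\partial C^*$. It divides $\det\sigma_\lambda$ by $-mp$, and gives the required pencil.

\medskip
For the other levels we need the following case of Dirac reduction.

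\begin{lemma}\label{reduction}
Let $H$ be a Poisson structure in fields $(T,\psi,y)$, $y=(y_1,\dots,y_\ell)$. Suppose that the flows of $\tint fT$ preserve $\{T=0\}$, and generate there a local action of the reparametrizations of $x$ for which $\psi\,dx$ is a 1-form. Suppose that on the slice $\{T=0,\psi=1\}$ we have $H_{yT}=Y$, $H_{y\psi}=E\partial$ and $H_{\psi\psi}=\partial K\partial$, with differential operators $Y,E,K$. Then
$$
H^{\rm red}=H_{yy}+EY^*-YE^*-YKY^*
$$
is a Poisson structure on the slice, and $\det\sigma=-p^2\det\sigma^{\rm red}$.
\end{lemma}

\begin{proof}
The local functionals on $\{T=0\}$ that are invariant under the flows form a Lie algebra, as in any coisotropic reduction. A local functional on the slice extends to an invariant one: evaluate it in the coordinate $\tilde x$ with $d\tilde x=\psi\,dx$. Let $\eta$ and $\xi$ be the variational derivatives of an invariant functional with respect to $\psi$ and $y$. On the slice, invariance gives $\eta'=Y^*\xi$. Substituting this into the bracket of two invariant functionals gives $\tint\xi_2\cdot H^{\rm red}\xi_1$. Hence $H^{\rm red}$ satisfies the Jacobi identity. It is the Schur complement of the block $\left(\begin{smallmatrix}0&\partial\\ \partial&\partial K\partial\end{smallmatrix}\right)$ in $H$, which gives the determinant.
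\end{proof}

\noindent\emph{Level $N=\lambda$ in \eqref{table}.} Let $\mf g_0=\mf g$ be $\mf{sl}_n$, $\mf{so}_{2n+1}$ or $\mf{sp}_{2n}$ in rows 1 and 2, and let $(\mf g,\mf g_0)=(\mf{so}_{2n},\mf{so}_{2n-1})$ in row 4. Let $\ms L$ be an operator for $\mf g$, let $\ms A$ be one for $\mf g_0$, and write $\ms L=\ms A-\lambda\ms B$. Give $(\ms L,\ms A)$ the Poisson structure $\lambda\big(H^{\mf g}\oplus(-H^{\mf g_0})\big)$. In the coordinates $(\ms A,\ms B)$ its blocks are
$$
-\lambda Q_{\ms A}\,,\qquad-Q_{\ms A}\,,\qquad(Q_{\ms A-\lambda\ms B}-Q_{\ms A})/\lambda\,,
$$
which are again linear in $\lambda$. For $m=1$ we take $\ms B$ monic of order $n-1$, and this is the required pencil.

In the other cases $\ms B$ has order two less than $\ms A$. Denote its leading coefficient by $b_2$. Replace $\ms A$ by its Miura variable $v$, with Poisson structure $-\lambda\partial$. The pencil stays linear. By (W2), a constant multiple $T_0$ of $b_2$ generates reparametrizations. Their action on $(v,\ms B)$ does not depend on $\lambda$, since it is linear on operators.

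If $m=3$ or $k=2$, put $T=T_0$, and write the next coefficient of $\ms B$ as $\omega^3$ or $\omega^4$ respectively. If $m=2$ or $k=1$, adjoin a new field $\omega$ with Poisson structure $\partial$, and put $T=T_0+\frac12\omega^2$. In both cases $T$ is a coordinate. Its flows preserve $\{T=0\}$, because the central terms cancel, and $\omega\,dx$ is a 1-form there. Choose a non-zero isotropic vector $\varepsilon$ in the Cartan subalgebra of $\mf g_0$, and replace the coordinate $(\varepsilon,v)$ by
\begin{equation}\label{psi}
\psi=(\varepsilon,v)-(\varepsilon,\varrho)\,\omega'/\omega\,.
\end{equation}
By (W2), $\psi\,dx$ is a 1-form on $\{T=0\}$. Since $\tint\psi=\tint(\varepsilon,v)$ is a Casimir, we have $H_{y\psi}=E\partial$. Since moreover $(\varepsilon,\varepsilon)=0$, we have $H_{\psi\psi}=\partial K\partial$. So Lemma \ref{reduction} applies, and $H^{\rm red}$ is linear in $\lambda$ because $Y$ does not depend on $\lambda$.

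On constant fields, $T=0$ describes the family of the table together with its rescalings, and $\psi=1$ fixes the scale. The roots are as required by (W1) and the lemma. In the hydrodynamic limit, $d\psi$ is isotropic and orthogonal to the differentials of the roots. So the reduction preserves \eqref{level}, and $N$ is proportional to $\lambda$.

\medskip
\noindent\emph{The remaining classes of Theorem \ref{two}(a).} By Remark \ref{dskt}, we are left with $N=\lambda-e$, where $e=0$ in \eqref{untw} and $e=1$ in \eqref{tw}. Put $s=1$ in the first case and $s=\sqrt\lambda$ in the second. Let $\mf g$ have rank 2, with generators $(\tilde a,\tilde b)$, where $\tilde b$ is a density of weight $h$. The entries $H^{\mf g}_{11}$ and $H^{\mf g}_{12}$ are affine in $\tilde a$ and linear in $\tilde b$ respectively. The entry $H^{\mf g}_{22}$ has weight $2h-1$, so it is at most linear in $\tilde b$. For $A_2$ it does not involve $\tilde b$, by the symmetry $\tilde b\mapsto-\tilde b$.

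Give $(\tilde a,\tilde b,v)$ the Poisson structure $(\lambda-e)\big(H^{\mf g}\oplus(-\partial)\big)$. Let $(a,b)$ be the Miura image of $v$, and pass to the coordinates $v$ and
$$
T=\frac{\tilde a-a}{\lambda-e}\,,\qquad\omega^h=\frac{s\tilde b-b}{\lambda-e}\,.
$$
On $\{T=0\}$ the bracket of $\omega^h$ with itself is $\big(s^2H^{\mf g}_{22}(a,\tilde b)-H^{\mf g}_{22}(a,b)\big)/(\lambda-e)$, which does not depend on $\lambda$. The other brackets involving $T$ or $\omega$ do not depend on $\lambda$ either, and that of $v$ with itself is linear. Lemma \ref{reduction} with the gauge \eqref{psi} now gives the four required pairs.

\medskip
\noindent\emph{Types $A_1$ and $A_1\times A_1$.} We use the brackets of \cite{AF89}. Let $S(z)$ be a monic polynomial of degree $\ell$ whose coefficients are the fields, and let $J(z)=q(z)\partial^3+2S(z)\partial+S(z)'$. For a polynomial $R$ of degree at most $\ell$ with constant coefficients, consider the matrix operator with generating series
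$$
\frac{R(z)J(\tilde z)-R(\tilde z)J(z)}{z-\tilde z}\,.
$$
If $R$ has $\ell$ distinct roots $e_j$, then in the coordinates $S(e_j)$ this operator is the direct sum of the Virasoro structures $R'(e_j)J(e_j)$. By continuity it is a Poisson structure for every $R$. It is linear in $R$, and its polynomial $F$ is, up to sign, the resultant of $R$ and $qp^2+2S$. The choice $R=z-\lambda$ gives the curves of Theorem \ref{main}(c). Direct sums of two such pairs with $\ell=1$, and the choice $R=z^2-\lambda$ with $\ell=2$, give those of Theorem \ref{two}(b). This completes the proof of both theorems. \qed

\begin{remark}
When $r=\ell$, the factor $\rho$ in Definition \ref{similar} is essentially unique. The covariant metric is then $(d\phi,d\phi)/N$, and replacing $\phi$ by $\rho\phi$ must multiply it by $\rho^2$. This means $d\rho\cdot d\big(\rho\,(\phi,\phi)\big)=0$. So each of the eight classes of Theorem \ref{two} contains at most two pairs, up to formal Miura transformations, linear changes in the pencil and constant rescalings of $x$.
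\end{remark}

\begin{remark}\label{open}
We have not listed the irreducible cases with $2\leq r\leq4$ and $3\leq\ell\leq10$, nor the reducible root systems with $\ell\geq3$. For $A_1$ and $A_1\times A_1$ we have found all spectral curves, but not which central invariants accompany a given curve.
\end{remark}

\begin{thebibliography}{DSKV14}

\bibitem[AF89]{AF89} M. Antonowicz, A.P. Fordy, \emph{Factorisation of energy dependent Schr\"odinger operators: Miura maps and modified systems}, Comm. Math. Phys. 124 (1989).

\bibitem[BDSK09]{BDSK09} A. Barakat, A. De Sole, V.G. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Japan. J. Math. 4 (2009).

\bibitem[BW92]{BW92} P. Bowcock, G.M.T. Watts, \emph{On the classification of quantum W-algebras}, Nucl. Phys. B 379 (1992).

\bibitem[CPS18]{CPS18} G. Carlet, H. Posthuma, S. Shadrin, \emph{Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed}, J. Differential Geom. 108 (2018).

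\bibitem[DSKT]{DSKT} A. De Sole, V.G. Kac, R. Turhan, \emph{A new approach to the Lenard-Magri scheme of integrability}, Comm. Math. Phys. 330 (2014).

\bibitem[DSKT2]{DSKT2} A. De Sole, V.G. Kac, R. Turhan, \emph{On integrability of some bi-Hamiltonian two field systems of PDE}, arXiv:1405.1349.

\bibitem[DSKV14]{DSKV14} A. De Sole, V.G. Kac, D. Valeri, \emph{Dirac reduction for Poisson vertex algebras}, Comm. Math. Phys. 331 (2014).

\bibitem[DS85]{DS85} V.G. Drinfeld, V.V. Sokolov, \emph{Lie algebras and equations of Korteweg-de Vries type}, J. Soviet Math. 30 (1985).

\bibitem[DLZ06]{DLZ06} B. Dubrovin, S.-Q. Liu, Y. Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws I}, Comm. Pure Appl. Math. 59 (2006).

\bibitem[DLZ08]{DLZ08} B. Dubrovin, S.-Q. Liu, Y. Zhang, \emph{Frobenius manifolds and central invariants for the Drinfeld-Sokolov bihamiltonian structures}, Adv. Math. 219 (2008).

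\bibitem[DN83]{DN83} B.A. Dubrovin, S.P. Novikov, \emph{Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov-Whitham averaging method}, Soviet Math. Dokl. 27 (1983).

\bibitem[Kam15]{Kam15} M. Kamgarpour, \emph{Stabilisers of eigenvectors of finite reflection groups}, arXiv:1512.01591.

\bibitem[Kri95]{Kri95} I.M. Krichever, \emph{General rational reductions of the KP hierarchy and their symmetries}, Funct. Anal. Appl. 29 (1995).

\bibitem[LZ05]{LZ05} S.-Q. Liu, Y. Zhang, \emph{Deformations of semisimple bihamiltonian structures of hydrodynamic type}, J. Geom. Phys. 54 (2005).

\bibitem[LZ11]{LZ11} S.-Q. Liu, Y. Zhang, \emph{Jacobi structures of evolutionary partial differential equations}, Adv. Math. 227 (2011).

\bibitem[LZZ15]{LZZ15} S.-Q. Liu, Y. Zhang, X. Zhou, \emph{Central invariants of the constrained KP hierarchies}, arXiv:1502.01774.

\bibitem[LOV26]{LOV26} P. Lorenzoni, S. Opanasenko, R. Vitolo, \emph{Compatible pairs of Hamiltonian operators of the first and third orders}, arXiv:2602.14739.

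\bibitem[LPR18]{LPR18} P. Lorenzoni, M. Pedroni, A. Raimondo, \emph{Poisson pencils: reduction, exactness, and invariants}, arXiv:1811.11830.

\bibitem[LSV16]{LSV16} P. Lorenzoni, A. Savoldi, R. Vitolo, \emph{Bi-Hamiltonian structures of KdV type}, arXiv:1607.07020.

\bibitem[MNW09]{MNW09} A.V. Mikhailov, V.S. Novikov, J.P. Wang, \emph{Symbolic representation and classification of integrable systems}, in: Algebraic theory of differential equations, Cambridge Univ. Press, 2009.

\end{thebibliography}

\end{document}
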